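# Gaussian fluctuations of empirical transport costs: measurable costs, and $W_1$ without dual uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barrio, González-Sanz and Loubes proved a central limit theorem for empirical transport costs on $\mathbb R^d$, for smooth strictly convex costs and under conditions that make the dual potential unique. We extend it in two directions. When the potentials are unique, we prove it for every nonnegative square-integrable Borel cost on Polish spaces, for one or two samples, with convergence of variances. For the distance $W_1$, whose potentials can form an infinite-dimensional set, we prove asymptotic normality in every dimension $d\ge2$ without uniqueness. This is false for $d=1$. For $d\ge3$ we identify the limiting variance and the leading term of the bias by a strictly concave variational problem.

## 1. Introduction

Let $P_n,Q_m$ be the empirical measures of independent i.i.d. samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. The one-sample problem is the case $m=\infty$, with $Q_\infty=Q$. Write $\mu f=\int f\,d\mu$. Let $T_c(\mu,\nu)$ be the infimum of $\int c\,d\pi$ over couplings of $\mu$ and $\nu$. For $c(x,y)=|x-y|$ this is $W_1(\mu,\nu)$.

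### 1.1 Previous results

After the quadratic case [7], del Barrio, González-Sanz and Loubes [5, Theorem 4.5] proved
$$\sqrt n\,\big(T_c(P_n,Q)-\mathbb ET_c(P_n,Q)\big)\Rightarrow N(0,\operatorname{Var}_P\varphi),\tag{1}$$
where $\varphi$ is the optimal potential. Their assumptions are:

- $c(x,y)=h(x-y)$ on $\mathbb R^d$, where $h\ge0$ is differentiable, strictly convex and superlinear, and satisfies a cone condition;
- $P$ and $Q$ have densities, and the support of $P$ has connected interior and negligible boundary;
- $h(2x)\in L^2(P)$ and $h(-2y)\in L^2(Q)$, together with a moment condition on $\nabla h$.

These make $\varphi$ unique up to a constant. Convergence of variances is obtained under additional moments. The survey [6] presents this theorem as the general fluctuation result in arbitrary dimension. Wider criteria for uniqueness of potentials are given in [10, 15].

With non-unique potentials, limit laws are known in discrete, semi-discrete and low-dimensional settings where the dual class is Donsker [14]. The limit is then the supremum of a Gaussian process over the set of potentials. The fluctuations of $W_1$ are understood on the line, where they can be non-Gaussian [4, 6]. For $W_1$ and general measures in dimension $d\ge2$, the best result I know of is the bound $\operatorname{Var}W_1(P_n,Q)=O(1/n)$. This case is raised among the open problems of [6]. Recent work on the flat torus treats the fluctuations of the quadratic cost [9] and the mean cost in dimension two [2].

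### 1.2 New results

A *dual pair* is a maximizer of $Pf+Qg$ among $f\in L^1(P)$, $g\in L^1(Q)$ with $f(x)+g(y)\le c(x,y)$ for $P\otimes Q$-a.e. $(x,y)$.

**Theorem 1.** Let $P,Q$ be probability measures on Polish spaces, and let $c\ge0$ be a Borel function in $L^2(P\otimes Q)$. Suppose there is exactly one dual pair $(\varphi,\psi)$, up to null sets and shifts $(\varphi+a,\psi-a)$. Then $\varphi\in L^2(P)$ and $\psi\in L^2(Q)$. As $n,m\to\infty$, with $m=\infty$ allowed,
$$\operatorname{Var}\big(T_c(P_n,Q_m)-P_n\varphi-Q_m\psi\big)=o(1/n+1/m).$$
In particular (1) holds, and if $n/(n+m)\to\lambda\in[0,1]$ then
$$\sqrt{\tfrac{nm}{n+m}}\big(T_c(P_n,Q_m)-\mathbb ET_c(P_n,Q_m)\big)\Rightarrow N\big(0,(1-\lambda)\operatorname{Var}_P\varphi+\lambda\operatorname{Var}_Q\psi\big).$$
The variances converge in both cases.

This contains [5, Theorem 4.5]. For continuous $c$, the a.e. constraint holds whenever $(x,f(x))$ and $(y,g(y))$ lie in the supports of their laws, so dual pairs are the usual Kantorovich potentials. Under the assumptions of [5] they are unique [5, Corollary 2.7; 15]. Moreover $2h(x-y)\le h(2x)+h(-2y)$, so $c\in L^2(P\otimes Q)$. This moment condition is already necessary when $Q$ is a point mass.

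We next remove uniqueness for $W_1$. Let $\mathrm{Lip}_1$ denote the 1-Lipschitz functions on $\mathbb R^d$, and put
$$\mathcal L=\{f\in\mathrm{Lip}_1:Pf=0\},\qquad \mathcal S=\{f\in\mathcal L:(P-Q)f=W_1(P,Q)\}.$$
The set $\mathcal S$ of potentials can be very large. If $P-Q$ is supported in a ball, for example, optimality puts no constraint on $f$ outside that ball. We assume:

**(H)** $P$ has a density $\rho$ and a finite second moment, and every Lipschitz $f$ with $\nabla f=0$ $P$-a.e. is $P$-a.e. constant.

The last condition holds if $\{\rho>0\}$ is a connected open set, up to a Lebesgue-null set.

**Theorem 2.** Let $d\ge2$, let $P$ satisfy (H), and let $Q$ be any probability measure with a finite first moment. Either let $m=\infty$, or let $n\le m=m(n)<\infty$ and assume that $Q$ has a finite second moment. Put $Z_n=W_1(P_n,Q_m)$. There are deterministic $\varphi_n\in\mathcal S$ such that
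$$n\operatorname{Var}\big(Z_n-(P_n-Q_m)\varphi_n\big)\to0.$$
If $P\ne Q$, then $\operatorname{Var}Z_n\asymp1/n$ and
$$\frac{Z_n-\mathbb EZ_n}{\sqrt{\operatorname{Var}Z_n}}\Rightarrow N(0,1).$$

For $d\ge3$ we identify the potential that the sample selects. Let $\Pi$ be a Poisson process of unit intensity. For $|\xi|\le1$, set
$$b_L(\xi)=\mathbb E\sup\Big\{\int u\,(d\Pi-dx):\ u=0\text{ off }(0,L)^d,\ \ \xi\cdot x+u\in\mathrm{Lip}_1\Big\}.$$

**Theorem 3.** In Theorem 2, let $d\ge3$ and $m=\infty$. The limit $\beta(\xi)=\lim_{L\to\infty}L^{-d}b_L(\xi)$ exists and is strictly concave. The functional
$$J(f)=\int\beta(\nabla f)\,\rho^{1-1/d}\,dx$$
has a $P$-a.e. unique maximizer $\varphi_*$ on $\mathcal S$, and one may take $\varphi_n=\varphi_*$. Moreover
$$\sqrt n\,(Z_n-\mathbb EZ_n)\Rightarrow N(0,\operatorname{Var}_P\varphi_*),\qquad n^{1/d}\big(\mathbb EZ_n-W_1(P,Q)\big)\to J(\varphi_*).$$

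For $P=Q$, the asymptotics of the mean are known; see [8, 13].

**Corollary 4.** Let $P=Q$ satisfy (H). Then $\operatorname{Var}Z_n=o(1/n)$ in each of the following cases:

- (a) $d\ge2$ and $m=n$;
- (b) $d\ge3$ and $m=\infty$;
- (c) $d=2$, $m=\infty$, and $P$ has bounded support.

Case (a) includes the classical matching problem of [1]. For $P\neq Q$, I do not claim that $\varphi_n$ converges when $d=2$ or when there are two samples.

### 1.3 Tools

We use standard facts such as Kantorovich duality, the minimax theorem and the mean ergodic theorem. Optimizers are always chosen measurably. We also use the following results.

- **Efron–Stein.** Let $Z$ be a function of independent variables, and let $Z^{(i)}$ be obtained by resampling the $i$th. Then $\operatorname{Var}Z\le\sum_i\mathbb E(Z^{(i)}-Z)_+^2$. Its use to linearize transport costs comes from [7].
- **AKT** [1]. For the uniform law $\lambda$ on $[0,1]^2$ and its empirical measure $\lambda_N$, we have $\mathbb EW_1(\lambda_N,\lambda)\ge c_0\sqrt{\log N/N}$ with $c_0>0$.
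- **DSS** [8, Theorem 2(ii)]. If $d\ge3$ and a probability measure $\lambda$ has density $p$ and a finite second moment, then $\limsup_N N^{1/d}\,\mathbb EW_1(\lambda_N,\lambda)\le C_d\int p^{1-1/d}$. The integral is finite by Hölder's inequality.
- **$L^1$ Berry–Esseen** [11]. The $W_1$ distance between a centred $\mathrm{Bin}(k,p)$ variable and the centred Gaussian of the same variance is bounded by an absolute constant.

The idea behind Theorem 2 is that, for $d\ge2$, almost all mass travels much farther than $n^{-1/2}$. Displacements of size $n^{-1/2}$ therefore do not see the corner of $|x-y|$ on the diagonal. This forces nearly optimal empirical potentials to be close to each other, and concentration of measure then makes them asymptotically deterministic.

## 2. Proof of Theorem 1

**Step 1: reduction.** Integrating the constraint in $y$ gives $\varphi(x)\le Qc(x,\cdot)-Q\psi$. So $\varphi_+\in L^2(P)$, and likewise $\psi_+\in L^2(Q)$.

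For $t\ge0$, the pair $(\max(\varphi,-t),\min(\psi,t))$ is feasible because $c\ge0$. Optimality gives $P(-\varphi-t)_+\le Q(\psi-t)_+$. Integrating in $t$ yields $P\varphi_-^2\le Q\psi_+^2$. By symmetry, both potentials are square integrable.

Put $s(x,y)=(c(x,y)-\varphi(x)-\psi(y))_+\in L^2(P\otimes Q)$. Every coupling of $P_n$ and $Q_m$ is absolutely continuous with respect to $P_n\otimes Q_m$. Hence, almost surely,
$$Z:=T_s(P_n,Q_m)=T_c(P_n,Q_m)-P_n\varphi-Q_m\psi.$$
The hypothesis says that, for integrable $u,v$,
$$u(x)+v(y)\le s(x,y)\text{ a.e.},\quad Pu+Qv\ge0\quad\Longrightarrow\quad (u,v)=(a,-a)\text{ a.e. for a constant }a.\tag{2}$$
Apply this to $(0,\operatorname{ess\,inf}_xs(x,\cdot))$ and to the symmetric pair. For every $\varepsilon>0$ we obtain
$$P\{s(\cdot,y)\le\varepsilon\}>0\ \text{ for }Q\text{-a.e. }y,\qquad Q\{s(x,\cdot)\le\varepsilon\}>0\ \text{ for }P\text{-a.e. }x.\tag{3}$$

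The empirical problem has primal and dual optimizers with no duality gap, since refining the Polish topology makes the finitely many functions $s(X_i,\cdot)$ continuous. Write an optimal plan as $\frac1n\sum_i\delta_{X_i}\otimes\kappa_i$, so that $\frac1n\sum_i\kappa_i=Q_m$. By permuting the labels at random, we take the pairs $(X_i,\kappa_i)$ exchangeable. Take dual optimizers $(f,g)$ with $g(y)=\min_i(s(X_i,y)-f(X_i))$, normalized so that $0$ is a $P_n$-median of $f$.

**Step 2: stability.** We claim that
$$P_n(|f|\wedge1)+Q_m(|g|\wedge1)\to0\quad\text{in probability}.\tag{4}$$
Let $u_n,v_n$ be $f,g$ truncated to $[-1,1]$, and put $\bar s=s\wedge2$. Truncation is odd, nondecreasing and 1-Lipschitz, so $u_n(X_i)+v_n(y)\le\bar s(X_i,y)$. On the optimal plan $f+g=s\ge0$, so $u_n+v_n\ge0$ there. Thus $P_nu_n+Q_mv_n\ge0$.

Choose bounded continuous $s_j\to\bar s$ in $L^1(P\otimes Q)$. Any subsequence has a further subsequence along which, almost surely, $P_n\Rightarrow P$, $Q_m\Rightarrow Q$, and
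$$(P_n\otimes Q_m)|\bar s-s_j|\to\|\bar s-s_j\|_1\quad\text{for every }j.$$
Fix such an outcome. The laws of $(x,u_n(x))$ under $P_n$ and of $(y,v_n(y))$ under $Q_m$ are tight. Let $\alpha,\alpha'$ be joint subsequential limits. Then
$$\int(u+v-s_j(x,y))_+\,d\alpha(x,u)\,d\alpha'(y,v)\le\|\bar s-s_j\|_1.$$
Letting $j\to\infty$ gives $u+v\le s(x,y)$ for $\alpha\otimes\alpha'$-a.e. point.

Let $\bar u(x)$ be the maximum of the support of the conditional law of $u$ given $x$, and define $\bar v(y)$ likewise. Then $\bar u(x)+\bar v(y)\le s(x,y)$ a.e., and
$$P\bar u+Q\bar v\ge\int u\,d\alpha+\int v\,d\alpha'\ge0.$$
By (2), $(\bar u,\bar v)=(a,-a)$ and both inequalities are equalities. So $u=a$ and $v=-a$ almost everywhere. The median normalization forces $a=0$, which proves (4).

**Step 3: uniform integrability.** Replace $X_1$ by an independent copy $X_1'$. Denote the new objects by $P_n',Z',f',g'$, and put $\Delta=n(Z'-Z)$. Keeping the $\kappa_i$ fixed gives $\Delta\le\kappa_1s(X_1',\cdot)$.

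Suppose $G(y)\ge0$ depends only on $y$, on $X_1'$, and symmetrically on $X_1,\dots,X_n$. Exchangeability gives
$$\mathbb E\,\kappa_1G=\mathbb E\,Q_mG=\mathbb E\,QG.\tag{5}$$
Jensen's inequality and (5) give $\mathbb E(\Delta_+^2-M)_+\le(P\otimes Q)(s^2-M)_+$ for all $M$. Thus $\Delta_+^2$ is uniformly integrable.

**Step 4: $\Delta_+\to0$ in probability.** Since $s\ge0$,
$$nZ\ge\sum_{i\ge2}\big(f'(X_i)+\kappa_ig'\big)=nZ'-f'(X_1')-\kappa_1g'.$$
Therefore $\Delta\le f'(X_1')+\kappa_1g'$.

Fix $\varepsilon,\delta>0$ and let $n\ge1/\delta$. By (4), with probability tending to one,
$$P_n'(f'<-\varepsilon)\le\delta\quad\text{and}\quad Q_m(g'<-\varepsilon)\le\delta.$$
On this event the dual constraint gives three bounds:

- $f'(X_1')\le2\varepsilon$ if $Q_m\{s(X_1',\cdot)\le\varepsilon\}>\delta$;
- $g'(y)\le2\varepsilon$ if $P_n\{s(\cdot,y)\le\varepsilon\}>2\delta$;
- $g'(y)\le2P_n's(\cdot,y)$ for every $y$, by averaging over the sample points where $f'\ge0$.

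Hence $g'\le2\varepsilon+G$, where
$$G(y)=2\big(P_ns(\cdot,y)+\tfrac1ns(X_1',y)\big)\,\mathbf 1\big\{P_n\{s(\cdot,y)\le\varepsilon\}\le2\delta\big\}.$$
By Markov's inequality, (5) and the law of large numbers,
$$\limsup\mathbb P(\Delta>5\varepsilon)\le P\big\{x:Q\{s(x,\cdot)\le\varepsilon\}\le\delta\big\}+\frac2\varepsilon\int_{\{y:\,P\{s(\cdot,y)\le\varepsilon\}\le2\delta\}}Ps(\cdot,y)\,dQ(y).$$
By (3), the right side tends to zero as $\delta\downarrow0$.

Steps 3 and 4 give $\mathbb E\Delta_+^2\to0$. If $m<\infty$, the same argument applies to the second sample. Efron–Stein now gives $\operatorname{Var}Z=o(1/n+1/m)$. The remaining assertions follow from the classical central limit theorem. ∎

## 3. Preliminaries on $W_1$

From now on, the assumptions of Theorem 2 are in force.

**Potentials.** The set $\mathcal L$ is convex, symmetric, and compact metrizable under locally uniform convergence. Its elements satisfy $|f(x)|\le|x|+\mathbb E|X_1|$. Thus $f\mapsto\lambda f$ is continuous on $\mathcal L$ for every finite signed measure $\lambda$ with a first moment. The map $f\mapsto\int w\cdot\nabla f\,dx$ is also continuous for $w\in L^1$, by smooth approximation of $w$.

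Put $\|\lambda\|=\max_{f\in\mathcal L}\lambda f$, so that $Z_n=\|P_n-Q_m\|$. Let $\hat\varphi\in\mathcal L$ and $\hat\pi$ be an optimal potential and an optimal plan for $(P_n,Q_m)$. Since $\|P_n-P\|+\|Q_m-Q\|\to0$ in probability, compactness gives
$$\mathbb P(\hat\varphi\in\mathcal U)\to1\quad\text{for every neighbourhood }\mathcal U\text{ of }\mathcal S.\tag{6}$$

If $f\in\mathrm{Lip}_1$ and $f(x)-f(y)=|x-y|>0$, then neither $x$ nor $y$ lies in
$$N_f=\{z: f\text{ is differentiable at }z\text{ and }|\nabla f(z)|<1\}.$$
Applying this to an optimal plan for $(P,Q)$ shows that
$$P|_{N_f}=Q|_{N_f}\quad\text{for every }f\in\mathcal S.\tag{7}$$

**Concentration.** Give the sample space the metric
$$\mathsf d=\frac1n\sum_i|x_i-x_i'|+\frac1m\sum_j|y_j-y_j'|,$$
omitting the second sum if $m=\infty$. By Efron–Stein, there is a constant $v_0$ such that
$$\operatorname{Var}F\le v_0/n\quad\text{for every }F\text{ that is 1-Lipschitz for }\mathsf d.\tag{8}$$

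**Local improvements.** For a bounded open convex set $D$, Radon measures $\mu,\nu$, and $f\in\mathrm{Lip}_1$, define
$$V_D(\mu-\nu,f)=\sup\{(\mu-\nu)(g-f):g\in\mathrm{Lip}_1,\ g=f\text{ off }D\}\ge0.$$
The extreme 1-Lipschitz extensions of $f|_{D^c}$ are
$$f^+(x)=\inf_{z\notin D}(f(z)+|x-z|),\qquad f^-(x)=\sup_{z\notin D}(f(z)-|x-z|).$$
For $x\in D$ it suffices to take $z\in\partial D$. For $g\in\mathrm{Lip}_1$, the function $[g]_f=\max(f^-,\min(g,f^+))$ is 1-Lipschitz and equals $f$ off $D$.

If $g=f$ off $D$ and $f_k\to f$ locally uniformly, then $[g]_{f_k}-f_k\to g-f$ uniformly. Consequently **$V_D$ is lower semicontinuous** under vague convergence of $\mu,\nu$ and locally uniform convergence of $f$.

**Smoothing.** Let $\eta_r=r^{-d}\eta(\cdot/r)$, where $\eta$ is a smooth even probability density supported in the unit ball. Let $\omega$ be a centred random signed measure with $\mathbb E(\omega\phi)^2=\sigma^2\int\phi^2$ for test functions $\phi$. Every Lipschitz $u$ vanishing off $D$ satisfies
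$$|\omega(u*\eta_r)|\le H_{D,r}\|\nabla u\|_2,\qquad H_{D,r}:=\|\omega*\eta_r\|_{H^{-1}(D)}.$$
If $G_D$ is the Dirichlet Green function, then
$$\mathbb EH_{D,r}^2=\sigma^2\iint G_D(x,y)\,(\eta_r*\eta_r)(x-y)\,dx\,dy.$$
We have $G_D\le C|x-y|^{2-d}$ for $d\ge3$, and $G_D\le C\log(\operatorname{diam}D/|x-y|)$ for $d=2$. Writing $B_L$ for the open ball of radius $L$ about the origin, we get
$$\mathbb EH_{D,r}^2\le C\sigma^2|D|r^{2-d}\quad(d\ge3),\qquad \mathbb EH_{B_{2L},1}^2\le C\sigma^2L^2\log L\quad(d=2,\ L\ge2).\tag{9}$$

## 4. Almost no mass travels a distance $O(n^{-1/2})$

**Proposition 5.** For every $K<\infty$, we have $\mathbb E\,\hat\pi\{|x-y|\le K/\sqrt n\}\to0$.

For $d\ge3$ the proof is short. With $r=K/\sqrt n$, the mass in question is at most $\frac1n\sum_i\min(1,nQ_m(\bar B(X_i,r)))$. Its mean is at most
$$\int\min\big(1,nQ(\bar B(x,r))\big)\,dP(x).$$
For Lebesgue-a.e. $x$ we have $Q(\bar B(x,r))=O(r^d)=o(1/n)$, so dominated convergence applies.

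For $d=2$, the scale $n^{-1/2}$ is the spacing of the sample, and we need a rigidity lemma. Its proof compares the AKT lower bound with an upper bound from the ergodic theorem. Huesmann, Mattesini and Otto [12] used that strategy for the quadratic cost.

**Lemma 6.** Let $a>0$, $b\ge0$ and $\theta\in[0,1]$. Let $\mu$ be a Poisson process of intensity $a$ on $\mathbb R^2$. If $\theta=0$, let $\nu=b\,dx$. Otherwise let $\nu$ be $\theta$ times an independent Poisson process of intensity $b/\theta$.

Let $f\in\mathrm{Lip}_1$ be random, with $f(0)=0$. Suppose that $(\mu,\nu,f)$ is stationary, where translations act on $f$ by $f\mapsto f(\cdot+z)-f(z)$. Suppose also that $V_{B_L}(\mu-\nu,f)=0$ a.s. for all $L$. Then almost surely $f(x)=\xi\cdot x$ for a random unit vector $\xi$.

*Proof.* By Rademacher's theorem and stationarity, $\nabla f(0)$ exists a.s. Let $\mathcal I$ be the invariant $\sigma$-field, and put $\xi=\mathbb E[\nabla f(0)\mid\mathcal I]$. On $\{|\xi|=1\}$ the conditional variance of $\nabla f(0)$ vanishes, so $f(x)=\xi\cdot x$ there.

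Suppose that $\{|\xi|\le1-\delta\}$ has positive probability for some $\delta>0$, and condition on this invariant event. Stationarity is preserved. The law of $(\mu,\nu)$ is unchanged, because it is ergodic.

Put $u(x)=f(x)-\xi\cdot x$. By the mean ergodic theorem, $\int\nabla u(Rx)\phi(x)\,dx\to0$ in $L^2$ as $R\to\infty$, for each $\phi\in L^1$. Together with Arzelà–Ascoli, this gives
$$\mathbb E|\nabla u*\eta_R(0)|^2\to0,\qquad \varepsilon_L:=\sup_{B_L}|u|=o_{\mathbb P}(L).\tag{10}$$
Write $\mu-\nu=\omega+(a-b)\,dx$. The smoothing estimate applies to $\omega$, with $\sigma^2=a+\theta b$.

*A test function.* Let $I=[-L/20,L/20]^2$. Let $\phi_0$ maximize $\int_I\phi_0\,(d\mu-a\,dx)$ among 1-Lipschitz functions on $I$ that vanish at $0$. Condition on $\mu(I)$ and apply AKT. The discrepancy in total mass costs $O(L^2)$ in mean, so the expected maximum is at least $c_1L^2\sqrt{\log L}$ for large $L$, with $c_1>0$.

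Choose $\varsigma\in\{\pm1\}$ with $\varsigma(a-b)=|a-b|$, and set
$$\phi(x)=\varsigma\sup_{z\in I}\big(\varsigma\phi_0(z)+L/5-|x-z|\big)_+.$$
This function is 1-Lipschitz, vanishes off $B_{L/2}$, and equals $\phi_0+\varsigma L/5$ on $I$. Also $\varsigma\phi\ge(L/10)\mathbf 1_I$. It depends only on $\mu|_I$, so it is independent of $\mu|_{I^c}$ and $\nu$. Hence
$$\mathbb E(\mu-\nu)\phi\ge c_1L^2\sqrt{\log L}+|a-b|L^3/1000.\tag{11}$$

*A competitor.* With $D=B_L$, define
$$g=[\xi\cdot x+\delta\phi]_f,\qquad e=g-f-\delta\phi.$$
Then $g$ is admissible in $V_{B_L}$, and $e$ is 3-Lipschitz and vanishes off $B_L$. For $x\in B_L$,
$$\pm\big(f^\pm(x)-\xi\cdot x\big)\ge\delta(L-|x|)-\varepsilon_L,\qquad |\phi(x)|\le(L/2-|x|)_+.$$
So if $\varepsilon_L\le\delta L/2$, the truncation defining $g$ is inactive on $B_{L-\varepsilon_L/\delta}$, and $e=-u$ there. By (10), for fixed $R$ and $L\to\infty$,
$$\mathbb E\int|e|=o(L^3),\qquad \mathbb E\|\nabla(e*\eta_R)\|_2^2\le|B_L|\,\mathbb E|\nabla u*\eta_R(0)|^2+o(L^2).$$

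For $L>R+1$, the function $e-e*\eta_R*\eta_1$ is bounded by $3(R+1)$ and supported in $B_{2L}$. Its integral against $\omega$ therefore has absolute mean $O((R+1)L^2)$. Applying (9) to $e*\eta_R$ gives
$$\limsup_{L\to\infty}\frac{\mathbb E|\omega e|}{L^2\sqrt{\log L}}\le C\big(\mathbb E|\nabla u*\eta_R(0)|^2\big)^{1/2}.$$
Letting $R\to\infty$ shows that $\mathbb E|\omega e|=o(L^2\sqrt{\log L})$. With (11), it follows that
$$\mathbb E(\mu-\nu)(g-f)=\delta\,\mathbb E(\mu-\nu)\phi+\mathbb E\,\omega e+(a-b)\,\mathbb E\int e>0$$
for large $L$. This contradicts $V_{B_L}=0$. ∎

*Proof of Proposition 5 for $d=2$.* It suffices to argue along subsequences, so assume $n/m\to\theta\in[0,1]$. Let $U\sim P$ be independent of the samples. Push $nP_n$, $nQ_m$ and $n\hat\pi$ forward by $x\mapsto\sqrt n(x-U)$ in each variable. Call the results $\mu_n,\nu_n,\gamma_n$, and put
$$f_n(z)=\sqrt n\big(\hat\varphi(U+z/\sqrt n)-\hat\varphi(U)\big).$$

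Let $q$ be the density of the absolutely continuous part of $Q$. By differentiation of measures, conditionally on almost every value of $U$, the pair $(\mu_n,\nu_n)$ converges in law to the pair in Lemma 6 with $a=\rho(U)$ and $b=q(U)$. The tuple $(U,\mu_n,\nu_n,f_n,\gamma_n)$ is therefore tight in the vague and locally uniform topologies. Let $(U,\mu,\nu,f,\gamma)$ be a subsequential limit.

Translating the last four entries by $z$ amounts to replacing $U$ by $U+z/\sqrt n$. This changes the law of $U$ by $o(1)$ in total variation. Hence $(\mu,\nu,f,\gamma)$ is stationary conditionally on $U$.

Optimality of $\hat\varphi$ and lower semicontinuity give $V_{B_L}(\mu-\nu,f)=0$. By Lemma 6, $f(x)=\xi\cdot x$ with $|\xi|=1$. The marginals of $\gamma$ are dominated by $\mu$ and $\nu$, and $\gamma$ is carried by
$$\{f(x)-f(y)=|x-y|\}=\{x-y\in[0,\infty)\xi\}.$$

If $\theta=0$, the countably many half-lines issuing from the atoms of $\mu$ are $\nu$-null, so $\gamma=0$. If $\theta>0$, then almost surely no two distinct pairs of atoms $(x,y)$ of $\mu$ and $\nu$ have parallel differences. So $\gamma$ is carried by at most one pair, and stationarity again forces $\gamma=0$.

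Thus $M_n:=\gamma_n\{|x|\le1,\ |x-y|\le K\}/\rho(U)\to0$ in probability. It is dominated by $\mu_n(\bar B_1)/\rho(U)$. These dominating variables have mean at most $|B_1|$ and converge in law to a variable of mean $|B_1|$, so they are uniformly integrable. Hence
$$\mathbb E\int_{|x-y|\le K/\sqrt n}n\,\big|\{\rho>0\}\cap B(x,n^{-1/2})\big|\,d\hat\pi(x,y)=\mathbb EM_n\to0.$$
By the Lebesgue density theorem, the integrand tends to $|B_1|$ in $L^1(P)$. The mean first marginal of $\hat\pi$ is $P$, so the proposition follows. ∎

## 5. Proof of Theorem 2

Put $\tau=n^{-1/2}$. For bounded measurable $h$ with $Ph=0$, define
$$\Gamma_n(h)=\tau^{-1}\big(\|P_n-Q_m+\tau hP\|+\|P_n-Q_m-\tau hP\|-2Z_n\big)\ge0.$$

**Lemma 7.** $\mathbb E\Gamma_n(h)\to0$.

*Proof.* For a probability measure $\lambda$ with a first moment, let $F_n(\lambda)=\mathbb EW_1(\lambda_n,Q_m)$. Here $\lambda_n$ is the empirical measure of $n$ independent draws from $\lambda$, independent of $Q_m$. Coupling the draws gives
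$$|F_n(\lambda)-F_n(\lambda')|\le\|\lambda-\lambda'\|.\tag{12}$$

*Adding mass is equivalent to changing the density.* We may assume $k:=Ph_+>0$. Put $\lambda^\pm=h_\pm P/k$. For large $n$, couple $X_i\sim P$ with $X_i^*\sim(1+\tau h)P$ as follows. With probability $k\tau$, draw them from $\lambda^-$ and $\lambda^+$ respectively. Otherwise take them equal, with law proportional to $(1-\tau h_-)P$.

Let $M\sim\mathrm{Bin}(n,k\tau)$ count the draws of the first kind. Then
$$P_n^*-P_n-\tau hP=\frac Mn\big[(\lambda_M^+-\lambda^+)-(\lambda_M^--\lambda^-)\big]+\Big(\frac Mn-k\tau\Big)(\lambda^+-\lambda^-).$$
We have $\mathbb E\|\lambda_j^\pm-\lambda^\pm\|\to0$ as $j\to\infty$, and $\mathbb EM=k\sqrt n\to\infty$. So the right side has expected norm $o(\tau)$. The same argument applies to $-h$, and therefore
$$\mathbb E\|P_n-Q_m\pm\tau hP\|=F_n((1\pm\tau h)P)+o(\tau).\tag{13}$$

*Changing the density is equivalent to moving points.* Let $w$ range over measurable vector fields taking finitely many values. The minimax theorem on the compact convex set $\mathcal L$, followed by (H), gives
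$$\inf_w\max_{f\in\mathcal L}P(hf-w\cdot\nabla f)=\max\{P(hf):f\in\mathcal L,\ \nabla f=0\ P\text{-a.e.}\}=0.$$
Fix $\varepsilon>0$, and choose $w$ with $|P(hf-w\cdot\nabla f)|\le\varepsilon$ on $\mathcal L$.

If $w$ equals the constant $z$ on a set $A$, then
$$\int_A\big(f(x+\tau z)-f(x)\big)\,dP=\int_0^\tau\!\!\int z\cdot\nabla f(x)\,(\rho\mathbf 1_A)(x-tz)\,dx\,dt.$$
By continuity of translations in $L^1$, this equals $\tau\int_Az\cdot\nabla f\,dP+o(\tau)$, uniformly in $f\in\mathcal L$. Let $P^\pm$ be the image of $P$ under $x\mapsto x\pm\tau w(x)$. Summing over the values of $w$ gives
$$\|P^\pm-(1\pm\tau h)P\|\le\varepsilon\tau+o(\tau).\tag{14}$$

*Moving points has a linear effect.* Displace the first coordinate of $\hat\pi$ by $\pm\tau w$, and use
$$|z+t|+|z-t|-2|z|\le\min\big(2|t|,\ |t|^2/|z|\big).\tag{15}$$
For every $K>0$ this yields
$$\frac{F_n(P^+)+F_n(P^-)-2F_n(P)}\tau\le2\|w\|_\infty\,\mathbb E\hat\pi\{|x-y|\le K\tau\}+\frac{\|w\|_\infty^2}K.$$
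By Proposition 5, the left side has nonpositive upper limit. Equations (12)–(14) now give $\limsup\mathbb E\Gamma_n(h)\le2\varepsilon$. ∎

**Lemma 8.** For bounded $h$ with $Ph=0$, we have $\operatorname{Var}\big(P(h\hat\varphi)\big)\to0$.

*Proof.* The variables $U_n=P(h\hat\varphi)$ are uniformly bounded. If the claim fails, there are $u\in\mathbb R$ and $\varepsilon>0$ such that, along a subsequence,
$$\mathbb P(U_n\le u)\ge2\varepsilon,\qquad\mathbb P(U_n\ge u+\varepsilon)\ge\varepsilon.$$
Put $K=1+\sqrt{v_0}/\varepsilon$ and $t=(2K+2)/\varepsilon$. By Lemma 7, the sets of samples
$$A=\{U_n\le u,\ \Gamma_n(th)\le1\},\qquad B=\{U_n\ge u+\varepsilon\}$$
eventually both have probability at least $\varepsilon$. By (8),
$$\varepsilon^2\,\mathsf d(A,B)^2\le\operatorname{Var}\mathsf d(\cdot,A)\le v_0\tau^2.$$
So there are samples in $A$ and $B$ at distance at most $K\tau$.

Let $\lambda_A,\lambda_B$ be their signed measures $P_n-Q_m$, and let $f_A,f_B$ be their potentials. Since $\|\lambda_A-\lambda_B\|\le K\tau$, we have $\lambda_Af_B\ge\|\lambda_A\|-2K\tau$. At the sample in $A$, test the first norm in $\Gamma_n(th)$ with $f_B$ and the second with $f_A$. This gives
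$$1\ge\Gamma_n(th)\ge-2K+tP\big(h(f_B-f_A)\big)\ge-2K+t\varepsilon=2,$$
a contradiction. ∎

*Completion of the proof.* Any subsequence has a further subsequence along which $\hat\varphi$ converges in law to some $\Phi\in\mathcal L$. By (6), $\Phi\in\mathcal S$ a.s. Apply Lemma 8 to a countable determining family of functions $h$, and recall that $P\Phi=0$. There is then a deterministic $\varphi\in\mathcal S$ such that, almost surely, $\Phi=\varphi$ $P$-a.e.

Along an optimal plan for $(P,Q)$ we have $\Phi(x)-\Phi(y)=|x-y|=\varphi(x)-\varphi(y)$. So $\Phi=\varphi$ also $Q$-a.e., and by continuity on both supports. Thus, along the subsequence,
$$\hat\varphi\to\varphi\quad\text{in probability, locally uniformly on }\operatorname{supp}P\cup\operatorname{supp}Q.\tag{16}$$

Put $R=Z_n-(P_n-Q_m)\varphi$, and let $R'$ be obtained by resampling $X_1$. Testing the resampled problem with $\hat\varphi$ gives
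$$n(R-R')\le(\hat\varphi-\varphi)(X_1)-(\hat\varphi-\varphi)(X_1').$$
The right side tends to zero in probability by (16), and its absolute value is at most $2|X_1-X_1'|\in L^2$. Hence $n^2\mathbb E(R-R')_+^2\to0$. The same argument applies to $Y_1$ when $m<\infty$. Efron–Stein gives $n\operatorname{Var}R\to0$.

The original subsequence was arbitrary, so
$$\inf_{\varphi\in\mathcal S}n\operatorname{Var}\big(Z_n-(P_n-Q_m)\varphi\big)\to0.$$
This is the first assertion.

Now suppose $P\ne Q$. If $\operatorname{Var}_P\varphi=0$, then $\nabla\varphi=0$ $P$-a.e., and (7) would give $P=Q$. Thus $\operatorname{Var}_P\varphi>0$. Pass to a further subsequence with $n/m\to\theta$. Then $\sqrt n(Z_n-\mathbb EZ_n)$ converges, together with its variance, to a centred Gaussian of variance
$$\operatorname{Var}_P\varphi+\theta\operatorname{Var}_Q\varphi>0,$$
where the second term is omitted if $m=\infty$. The remaining assertions follow by the subsequence principle. ∎

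## 6. Proof of Theorem 3

Here $d\ge3$ and $m=\infty$. Write $\ell_\xi(x)=\xi\cdot x$. If $\Pi_a$ is a Poisson process of intensity $a$, scaling gives
$$\mathbb EV_{(0,L)^d}(\Pi_a-a\,dx,\ell_\xi)=a^{-1/d}\,b_{La^{1/d}}(\xi).\tag{17}$$

**Lemma 9.** The limit $\beta$ exists and equals $\sup_LL^{-d}b_L$. It is even, nonnegative and continuous on the closed unit ball, and it vanishes on the sphere. With $\kappa=\mathbb E[1/\operatorname{dist}(0,\Pi)]<\infty$,
$$\beta(\xi)\ge\frac{\beta(\xi+\zeta)+\beta(\xi-\zeta)}2+\frac{|\zeta|^2}{2\kappa}\qquad\text{whenever }|\xi\pm\zeta|\le1.\tag{18}$$

*Proof.* The Lipschitz constraint reads $|\xi+\nabla u|\le1$ a.e. So admissible functions on disjoint cubes can be added, and $b_{L'}\ge\lfloor L'/L\rfloor^db_L$. The limit therefore exists and equals the supremum. Convex combinations give concavity, reflection gives evenness, and $u=0$ gives nonnegativity.

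An admissible $u$ is 2-Lipschitz. Since $\int\nabla u=0$, it satisfies $\|\nabla u\|_2^2\le(1-|\xi|^2)L^d$. Split $u=(u-u*\eta_r)+u*\eta_r$ and apply (9) to get
$$\beta(\xi)\le4r+Cr^{1-d/2}\sqrt{1-|\xi|^2}\qquad\text{for all }r>0.$$
So $\beta$ is finite, and it vanishes and is continuous at the sphere. Concavity gives continuity inside the ball.

We prove (18) by translating the Lebesgue measure relative to $\Pi$. This resembles the use of shear invariance for shape functions in [3]. Assume $\zeta\ne0$, so that $|\xi|<1$. Let $v^\pm$ be optimal in $D=(0,L)^d$ for the slopes $\xi\pm\zeta$. Put $t=\zeta/\kappa$ and
$$A(x)=\xi\cdot x+\zeta\cdot t+\tfrac12\big(v^+(x)+v^-(x)\big),\qquad B(y)=\xi\cdot y+\tfrac12\big(v^+(y-t)+v^-(y+t)\big).$$
Both functions are 1-Lipschitz. Average the Lipschitz inequalities for $\ell_{\xi\pm\zeta}+v^\pm$ between $x$ and $y\mp t$. By (15),
$$A(x)-B(y)\le\tfrac12\big(|x-y+t|+|x-y-t|\big)\le|x-y|+\frac{|t|^2}{2|x-y|}.$$
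Define
$$g(y)=\max\Big(B(y),\ \max_{x\in\Pi\cap D}\big(A(x)-|x-y|\big)\Big).$$
Then $g\in\mathrm{Lip}_1$, $g\ge A$ on $\Pi\cap D$, and $B\le g\le B+|t|^2/(2\operatorname{dist}(\cdot,\Pi))$.

For $x\in D$ and $y\notin D$, use the point where the segment $[x,y]$ meets $\partial D$ to get
$$A(x)-|x-y|\le\xi\cdot y+\zeta\cdot t-(1-|\xi|)\operatorname{dist}(y,D).$$
So $g=\ell_\xi$ outside a concentric cube of side $L+C$, where $C$ depends only on $\xi$, $\zeta$ and $d$. Off $D$ we also have $g-\ell_\xi\ge B-\ell_\xi\ge-2|t|$. Testing with $g-\ell_\xi$ therefore gives
$$b_{L+C}(\xi)\ge\tfrac12\big(b_L(\xi+\zeta)+b_L(\xi-\zeta)\big)+(\zeta\cdot t)L^d-\tfrac12\kappa|t|^2L^d-O(L^{d-1}).$$
Divide by $L^d$ and let $L\to\infty$. ∎

Let $\mathsf m=\rho^{1-1/d}dx$, a finite measure equivalent to $P$. Convergence in $\mathcal L$ implies weak convergence of gradients in $L^2(\mathsf m)$. Since $\beta$ is continuous and concave, $J$ is upper semicontinuous. So it has a maximizer $\varphi_*$ on the compact convex set $\mathcal S$. By (18), any two maximizers have the same gradient $P$-a.e. By (H), they agree $P$-a.e.

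Put $T_n=n^{1/d}(Z_n-W_1(P,Q))$.

**Lemma 10.** For every $f\in\mathcal S$, we have $\liminf\mathbb ET_n\ge J(f)$.

*Proof.* Put $r=n^{-1/d}$ and $D_x=x+r(0,L)^d$. Modifications of $f$ in disjoint cubes can be combined. So for every $x_0$,
$$Z_n\ge(P_n-Q)f+\sum_{x\in x_0+rL\mathbb Z^d}V_{D_x}(P_n-Q,f).$$
Take expectations and average over $x_0\in[0,rL)^d$:
$$\mathbb ET_n\ge L^{-d}\int\frac nr\,\mathbb EV_{D_x}(P_n-Q,f)\,dx.$$

Magnify space by $1/r$ around $x$ and multiply masses by $n$. For a.e. $x\in N_f$ with $\rho(x)>0$, three limits hold:

- the sample converges in law to $\Pi_{\rho(x)}$;
- the measure $Q$ converges to $\rho(x)$ times Lebesgue measure, by (7);
- the function $(f(x+r\,\cdot)-f(x))/r$ converges to $\ell_{\nabla f(x)}$.

Lower semicontinuity of $V$, (17) and Fatou's lemma give
$$\liminf\mathbb ET_n\ge\int_{N_f\cap\{\rho>0\}}L^{-d}\rho^{-1/d}\,b_{L\rho^{1/d}}(\nabla f)\,dx.$$
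Let $L\to\infty$ and apply Fatou's lemma again. Since $\beta(\nabla f)=0$ a.e. off $N_f$, the resulting bound is $J(f)$. ∎

**Lemma 11.** For each $f\in\mathcal L$ and $\delta>0$, there is an open neighbourhood $\mathcal U$ of $f$ in $\mathcal L$ such that
$$\limsup_n\,n^{1/d}\,\mathbb E\sup_{g\in\mathcal U}(P_n-P)g\le J(f)+\delta.$$

*Proof.* For $p\ge0$ with $\int(1+|x|^2)p<\infty$, let $\omega_n^p$ be a Poisson process of intensity $np$, minus its mean. Conditioning on the number of points and applying DSS gives, for any fixed $M$,
$$\limsup_n\,n^{1/d-1}\,\mathbb E\sup\{|\omega_n^pg|:\operatorname{Lip}g\le3,\ |g(0)|\le M\}\le C_d\int p^{1-1/d}.\tag{19}$$
Here the fluctuation of the number of points contributes only $O(\sqrt n)=o(n^{1-1/d})$. For the same reason, we may replace $n(P_n-P)$ by $\omega_n^\rho$ in the statement.

Fix $\varepsilon\in(0,1/4)$, and put $\beta_\varepsilon(\xi)=(1+\varepsilon)\beta(\xi/(1+\varepsilon))$. Consider an open cube $D$ with centre $x$ and side $l$. Write $a=\rho(x)$, $\xi=\nabla f(x)$ and $A(z)=f(x)+\xi\cdot(z-x)$. Let $D'$ be the concentric cube of side $(1-2\varepsilon)l$. By the theorems of Rademacher and Lebesgue, for $\mathsf m$-a.e. $x$ all sufficiently small such cubes satisfy:

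1. $\max_{\bar D}|f-A|<\varepsilon^2l$;
2. $\int_D|\rho-a|^{1-1/d}\le\varepsilon\,\mathsf m(D)$ and $\mathsf m(D\setminus D')\le3d\varepsilon\,\mathsf m(D)$;
3. $a^{1-1/d}|D|\,\beta_\varepsilon(\xi)\le\int_D(\beta_\varepsilon(\nabla f)+\varepsilon)\,d\mathsf m$.

By Vitali's covering theorem, choose finitely many disjoint such cubes $D_j$ that cover all but $\varepsilon$ of the mass of $\mathsf m$. Let $\mathcal U$ consist of the $g\in\mathcal L$ with $\max_{\bar D_j}|g-A_j|<\varepsilon^2l_j$ for all $j$. For $g\in\mathcal U$, set
$$\chi_j=\min\Big(1,\frac{\operatorname{dist}(\cdot,D_j^c)}{\varepsilon l_j}\Big),\qquad u_j=\chi_j\,(g-A_j),\qquad\tilde g=g-\sum_ju_j.$$
The product rule gives $|\xi_j+\nabla u_j|\le1+\varepsilon$ and $|\nabla\tilde g|\le1+\varepsilon$. Moreover $\tilde g=A_j$ on $D_j'$. With $E=(\bigcup_jD_j')^c$,
$$\omega_n^\rho g=\sum_j\omega_n^\rho u_j+\sum_j\omega_n^\rho(A_j\mathbf 1_{D_j'})+\omega_n^\rho(\tilde g\mathbf 1_E).$$

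We bound the expected supremum of each term, divided by $n^{1-1/d}$, as $n\to\infty$. The middle sum does not depend on $g$ and has mean zero. By (19) and property 2, the last term contributes at most $C_d\mathsf m(E)=O(\varepsilon)$.

In the first sum, change the intensity on $D_j$ from $n\rho$ to $na_j$ by deleting and adding points. By (19), applied to $(\rho-a_j)_\pm\mathbf 1_{D_j}$, and by property 2, the total error is $O(\varepsilon)$. The function $u_j/(1+\varepsilon)$ is admissible for the slope $\xi_j/(1+\varepsilon)$. By (17) and $b_L\le L^d\beta$, the $j$th term then contributes at most $a_j^{1-1/d}|D_j|\beta_\varepsilon(\xi_j)$.

By property 3, the total is at most $\int\beta_\varepsilon(\nabla f)\,d\mathsf m+O(\varepsilon)$, where the implied constant depends only on $d$ and $\mathsf m(\mathbb R^d)$. This tends to $J(f)$ as $\varepsilon\downarrow0$. ∎

*Completion of the proof.* By (8), the variances of $T_n$ and of $n^{1/d}\sup_{g\in\mathcal U}(P_n-P)g$ are $O(n^{2/d-1})=o(1)$. Let $\mathcal F\subset\mathcal L$ be nonempty and compact, and let $\delta>0$. Lemma 11 and a finite cover give a neighbourhood $\mathcal U$ of $\mathcal F$ such that
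$$\mathbb P\Big(n^{1/d}\sup_{g\in\mathcal U}(P_n-P)g>\max_{\mathcal F}J+\delta\Big)\to0.\tag{20}$$
Also $T_n\le n^{1/d}(P_n-P)\hat\varphi$, because $(P-Q)\hat\varphi\le W_1(P,Q)$.

First take $\mathcal F=\mathcal S$. Then (6), (20), Lemma 10 and $\operatorname{Var}T_n\to0$ show that $T_n\to J(\varphi_*)$ in $L^2$. This is the assertion about the mean.

Next take $\mathcal F=\{f\in\mathcal S:P|f-\varphi_*|\ge\varepsilon\}$. If it is nonempty, then $\max_{\mathcal F}J<J(\varphi_*)$. So by (20), $\hat\varphi$ avoids a neighbourhood of $\mathcal F$ with probability tending to one. Together with (6), this gives $P|\hat\varphi-\varphi_*|\to0$ in probability.

Every limit $\varphi$ in (16) therefore equals $\varphi_*$ $P$-a.e. Hence $n\operatorname{Var}(Z_n-P_n\varphi_*)\to0$, and the central limit theorem follows. ∎

## 7. Proof of Corollary 4

**(a)** Exchanging the two samples preserves their joint law, fixes $Z_n$, and changes the sign of $L_n=(P_n-Q_n)\varphi_n$. So both $\operatorname{Var}(Z_n-L_n)$ and $\operatorname{Var}(Z_n+L_n)$ are $o(1/n)$. Hence so is $\operatorname{Var}Z_n$.

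**(b)** Here $\mathcal S=\mathcal L$, and the even concave function $\beta$ is maximal at $0$. Thus $\varphi_*=0$ $P$-a.e.

**(c)** We first couple two $n$-samples from $P$ so that
$$\mathbb E\|P_n+P_n'-2P\|\le C\tau.\tag{21}$$
The construction is a dyadic coupling in the style of Komlós, Major and Tusnády.

Bisect a square containing the support repeatedly, alternating the two directions. Level $k$ has $2^k$ cells of diameter $O(2^{-k/2})$. Ignore cells of zero mass. For a cell $I$ with children $I_0,I_1$, put
$$N_I=nP_n(I),\qquad S_I=N_{I_0}-N_I\,P(I_0)/P(I),$$
and define $N_I',S_I'$ likewise for the second sample.

Generate the counts level by level. Given the counts at the current level, $S_I$ and $S_I'$ are centred binomials. Couple $S_I$ with $-S_I'$ optimally in $L^1$, independently over cells. The $L^1$ Berry–Esseen bound gives
$$\mathbb E|S_I+S_I'|\le C+\mathbb E\big|\sqrt{N_I}-\sqrt{N_I'}\big|\le C+2.$$
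Stop at level $k_0=\lceil\log_2n\rceil$, and draw the points within each cell from the conditional law of $P$.

Let $f_I$ be the $P$-average of $f$ on $I$. Uniformly in $f\in\mathcal L$,
$$n(P_n-P)f=\sum_{k<k_0}\ \sum_{I\text{ at level }k}S_I\,(f_{I_0}-f_{I_1})+O(n2^{-k_0/2}).$$
Hence
$$n\,\mathbb E\|P_n+P_n'-2P\|\le C\sum_{k<k_0}2^{k/2}+Cn2^{-k_0/2}=O(\sqrt n),$$
which is (21).

Now take a subsequence and a limit $\varphi$ as in (16). For bounded $h$ with $Ph=0$, testing with $\hat\varphi$ gives
$$P(h\hat\varphi)\le\tau^{-1}\big(\|P_n-P+\tau hP\|-Z_n\big)\le P(h\hat\varphi)+\Gamma_n(h).$$
By Lemma 7, the mean of the middle expression tends to $P(h\varphi)$. On the other hand, (21) gives
$$\big|\,\mathbb E\|P_n-P+\tau hP\|-\mathbb E\|P_n'-P-\tau hP\|\,\big|\le C\tau,$$
with $C$ independent of $h$. So $2|P(h\varphi)|\le C$ for every such $h$. Rescaling $h$ forces $\varphi=0$ $P$-a.e. Thus $n\operatorname{Var}Z_n\to0$ along the subsequence, and hence along the full sequence. ∎

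## References

1. M. Ajtai, J. Komlós, G. Tusnády, *On optimal matchings*, Combinatorica 4 (1984), 259–264.
2. V. Armegioiu, M. Goldman, F. Grotto, D. Trevisan, *Exact asymptotics for the 2D Euclidean random matching problem*, arXiv:2609.08717.
3. Y. Bakhtin, D. Dow, *Differentiability of the shape function for directed polymers in continuous space*, arXiv preprint (2023).
4. E. del Barrio, E. Giné, C. Matrán, *Central limit theorems for the Wasserstein distance between the empirical and the true distributions*, Ann. Probab. 27 (1999).
5. E. del Barrio, A. González-Sanz, J.-M. Loubes, *Central limit theorems for general transportation costs*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 847–873. Numbering follows arXiv:2102.06379.
6. E. del Barrio, A. González-Sanz, J.-M. Loubes, D. Rodríguez-Vítores, *Distributional limit theory for optimal transport*, arXiv:2505.19104.
7. E. del Barrio, J.-M. Loubes, *Central limit theorems for empirical transportation cost in general dimension*, Ann. Probab. 47 (2019), 926–951.
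8. S. Dereich, M. Scheutzow, R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013); arXiv:1108.5346.
9. S. Feng, G. Mordant, *Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four*, arXiv:2609.26597; S. Feng, *Fluctuations of the quadratic matching cost on the flat torus: dimensions five and higher*, arXiv:2610.14304.
10. W. Ford, *Quantitative uniqueness of Kantorovich potentials*, arXiv:2603.29595.
11. L. Goldstein, *Bounds on the constant in the mean central limit theorem*, Ann. Probab. 38 (2010).
12. M. Huesmann, F. Mattesini, F. Otto, *There is no stationary cyclically monotone Poisson matching in 2d*, Probab. Theory Related Fields 187 (2023).
13. M. Huesmann, A. Wachtel, *Asymptotic transportation cost of the optimal matching subject to different boundary conditions*, arXiv:2611.17066.
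14. S. Hundrieser, M. Klatt, T. Staudt, A. Munk, *A unifying approach to distributional limits for empirical optimal transport*, Bernoulli 30 (2024); arXiv:2202.12790.
15. T. Staudt, S. Hundrieser, A. Munk, *On the uniqueness of Kantorovich potentials*, SIAM J. Math. Anal. 57 (2025).
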